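\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\R}{\mathbb{R}}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\Hh}[1]{\widehat{H}^{#1,r}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sP}{\mathsf{P}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[Yang-Mills in Fourier-Lebesgue spaces]{A short proof of low regularity well-posedness for the Yang-Mills system in Fourier-Lebesgue spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Pecher's theorem that the Yang-Mills system in Lorenz gauge on $\R^{1+3}$ is locally well-posed in the Fourier-Lebesgue spaces $\widehat{H}^{s,r}$, $1<r\le 2$, at a regularity which becomes almost critical as $r\to1$. All values of $r$ are treated at once, and the result for $r=2$ is not assumed. The nonlinear estimates follow from two elementary volume bounds and H\"older's inequality. The only estimate taken from the literature is the one for the linear equation.
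\end{abstract}
\maketitle
\renewcommand{\thefootnote}{\fnsymbol{footnote}}
\footnotetext{\hspace{-1.5em}{\it 2020 Mathematics Subject Classification:} 35Q40, 35L70}

\section{Introduction}

Let $\mathfrak g$ be one of the matrix Lie algebras $so(d)$ or $su(d)$. A potential $A_\alpha:\R^{1+3}\to\mathfrak g$ determines the covariant derivative $D_\alpha=\partial_\alpha+[A_\alpha,\cdot\,]$ and the curvature $F=F[A]$,
\begin{equation}\label{curv}
F_{\alpha\beta}=\partial_\alpha A_\beta-\partial_\beta A_\alpha+[A_\alpha,A_\beta]\,.
\end{equation}
It solves the Yang-Mills system if
\begin{equation}\label{YM}
D^\alpha F_{\alpha\beta}=0\,.
\end{equation}
Indices are raised with the metric $\operatorname{diag}(-1,1,1,1)$, and $\partial_0=\partial_t$. Repeated Greek indices are summed from $0$ to $3$ and Latin ones from $1$ to $3$. We work in the Lorenz gauge $\partial^\alpha A_\alpha=0$ and measure the data in the norms $\|v\|_{\Hh{s}}=\|\jap{\xi}^s\widehat v\|_{L^{r'}}$, where $\frac1r+\frac1{r'}=1$. For $A(0)\in\Hh{s}$ and $F(0)\in\Hh{l}$ the scaling $A\mapsto\lambda A(\lambda t,\lambda x)$ singles out the critical pair $(s,l)=(\frac3r-1,\frac3r-2)$.

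For $r=2$, Klainerman and Machedon \cite{KM} found a null structure in the Coulomb gauge and proved global well-posedness for finite energy data. Oh \cite{O} later approached the same class of data through the Yang-Mills heat flow. In the Lorenz gauge the null structure is due to Selberg and Tesfahun \cite{ST}. Tesfahun \cite{T} reached $(s,l)=(\frac67+,-\frac1{14}+)$, and Pecher \cite{P1} reached $(\frac57+,-\frac17+)$ in different solution spaces. Fourier-Lebesgue data for wave equations were studied by Gr\"unrock \cite{G1} in three dimensions, and by Grigoryan-Nahmod \cite{GN} and Grigoryan-Tanguay \cite{GT} in two. For the Yang-Mills system, Pecher \cite{P} proved local well-posedness for $1<r\le2$ and $(s,l)=(\frac{16}{7r}-\frac27+,\frac{15}{7r}-\frac87+)$, which is almost critical as $r\to1$.

The proof in \cite{P} rests on seventeen multilinear estimates. For $r$ near $1$ they are derived from the integral formulas of Foschi and Klainerman \cite{FK}, one null form at a time. For $r=2$ they are quoted from \cite{T}, which uses the atlas of product estimates \cite{AFS}. The other values of $r$ are reached by interpolating between these two results. The proof given here is independent of \cite{FK}, \cite{T} and \cite{AFS}. It is based on three observations.
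\begin{enumerate}
\item Two volume bounds control a dyadic piece of a product for both $r=1$ and $r=2$. One application of H\"older's inequality then controls it for every $r$.
\item In the interaction of two high frequencies with low output, this bound loses a power of the largest possible angle. Every null form gains the same power and a modulation factor in addition. So one inequality, \eqref{main} below, serves for all null forms, and no angular decomposition is needed.
\item The cubic and quartic terms need no wave estimates of their own. Once the product $A\,\partial A$ is estimated, they follow from the product law at fixed time.
\end{enumerate}

Several ingredients are known, and we reprove them because the proofs are short. The identities \eqref{id1}--\eqref{id3} come from \cite{ST}. The idea of expressing through $F$ the term which has no null structure is from \cite{T}, and \eqref{id4} is a shorter way of carrying it out. Lemma \ref{angle} and the $L^2$ bound in Lemma \ref{ends} can be found in Selberg \cite[Sections 1, 2]{S}, who also argues with volumes. The localization to cubes and the conjugation in that proof are standard devices, see \cite{KT,FK,Tao}. The closest use of the dyadic method for $r\ne2$ is \cite{GT}, and H\"older's inequality replaces interpolation in a similar way in \cite{G}.

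The theorem is stated in Section 2, and Section 3 recalls the linear estimate. In Section 4 we exhibit the null structure and list the estimates to be proved. Section 5 contains the bilinear estimates, and Section 6 completes the proof.

\section{Main results}

Let $\Box=\partial^\alpha\partial_\alpha$. In Lorenz gauge, \eqref{curv} and \eqref{YM} lead to the wave equations
\begin{align}
\label{eqA}
\Box A_\beta&=-2[A^\alpha,\partial_\alpha A_\beta]+[A^\alpha,\partial_\beta A_\alpha]-[A^\alpha,[A_\alpha,A_\beta]]\,,\\
\label{eqF}
\Box F_{\beta\gamma}&=-2[A^\alpha,\partial_\alpha F_{\beta\gamma}]+2[\partial_\gamma A^\alpha,\partial_\alpha A_\beta]-2[\partial_\beta A^\alpha,\partial_\alpha A_\gamma]\\
\notag
&\quad+2[\partial^\alpha A_\beta,\partial_\alpha A_\gamma]+2[\partial_\beta A^\alpha,\partial_\gamma A_\alpha]+C_{\beta\gamma}\,,
\end{align}
where
\begin{align*}
C_{\beta\gamma}&=-[A^\alpha,[A_\alpha,F_{\beta\gamma}]]+2[F_{\alpha\beta},[A^\alpha,A_\gamma]]-2[F_{\alpha\gamma},[A^\alpha,A_\beta]]\\
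&\quad-2[[A^\alpha,A_\beta],[A_\alpha,A_\gamma]]\,.
\end{align*}
We prescribe
\begin{equation}\label{data}
(A,\partial_tA)(0)=(a,\dot a)\,,\qquad (F,\partial_tF)(0)=(f,\dot f)\,.
\end{equation}
The data of a Yang-Mills field in Lorenz gauge satisfy
\begin{equation}\label{f}
\begin{aligned}
f_{ij}&=\partial_ia_j-\partial_ja_i+[a_i,a_j]\,,&\dot f_{ij}&=\partial_i\dot a_j-\partial_j\dot a_i+[\dot a_i,a_j]+[a_i,\dot a_j]\,,\\
f_{0i}&=\dot a_i-\partial_ia_0+[a_0,a_i]\,,&\dot f_{0i}&=\partial^jf_{ji}+[a^\alpha,f_{\alpha i}]\,,
\end{aligned}
\end{equation}
as well as
\begin{equation}\label{constr}
\dot a_0=\partial^ia_i\,,\qquad\partial^if_{0i}+[a^i,f_{0i}]=0\,.
\end{equation}

As in \cite{ST}, \cite{T} and \cite[Section 4]{P}, the Cauchy problem for independent unknowns $A$ and $F$ is posed \emph{in null form}. This means that the right-hand sides of \eqref{eqA}, \eqref{eqF} are first rewritten by means of $\partial^\alpha A_\alpha=0$ and \eqref{curv}. Our proof applies to every rewriting which is admissible in the sense of Definition \ref{adm}. This includes the system solved in \cite{P} and the shorter system \eqref{sys} below. For data which violate the constraints the rewriting cannot be omitted, see Remark \ref{rem}.

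\begin{theorem}[{\cite[Theorem 2.1]{P}}]\label{thm}
Let $1<r\le2$, $\delta>0$ and
\[
s=\frac{16}{7r}-\frac27+\delta\,,\quad l=\frac{15}{7r}-\frac87+\delta\,,\quad b=\frac12+\frac1{2r}+\epsilon\,,\quad c=\frac1r+\epsilon\,,
\]
with $\epsilon>0$ sufficiently small. For all $(a,\dot a)\in\Hh{s}\times\Hh{s-1}$ and $(f,\dot f)\in\Hh{l}\times\Hh{l-1}$ there is a $T>0$, depending only on the norms of these data, such that the problem \eqref{eqA}--\eqref{data} in null form has exactly one solution $A=A_++A_-$, $F=F_++F_-$ with $A_\pm\in X^r_{s,b,\pm}[0,T]$ and $F_\pm\in X^r_{l,c,\pm}[0,T]$. It satisfies
\begin{align*}
A&\in C^0([0,T],\Hh{s})\cap C^1([0,T],\Hh{s-1})\,,\\
F&\in C^0([0,T],\Hh{l})\cap C^1([0,T],\Hh{l-1})\,.
\end{align*}
The solution is a locally Lipschitz function of the data, and higher regularity persists on $[0,T]$.
\end{theorem}

\begin{Cor}\label{cor}
Suppose that the data in Theorem \ref{thm} satisfy \eqref{f} and \eqref{constr}. Then, on a time interval depending only on their norms, the solution of \eqref{sys} satisfies $\partial^\alpha A_\alpha=0$, \eqref{curv} and \eqref{YM}. It also solves \eqref{eqA} and \eqref{eqF} as they stand, the quadratic terms being defined as limits under mollification in $x$.
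\end{Cor}

The notation is as follows. A hat denotes the Fourier transform in all variables present. We put $\jap\xi=(1+|\xi|^2)^{1/2}$, and $\Lambda$ is the multiplier with symbol $\jap\xi$. The half waves of a function $v$ are $v_\pm=\frac12(v\pm(i\Lambda)^{-1}\partial_tv)$. Throughout,
\[
\rho=\frac1{r'}\in\Big(0,\frac12\Big]\,,\qquad 0<\epsilon\le\frac\rho6\,.
\]
In these terms
\begin{equation}\label{par}
s=2-\tfrac{16}7\rho+\delta\,,\quad l=1-\tfrac{15}7\rho+\delta\,,\quad b=1-\tfrac\rho2+\epsilon\,,\quad c=1-\rho+\epsilon\,.
\end{equation}
We also set $\sigma=2-3\rho+\delta$, $b'=b-1+\epsilon$ and $c'=c-1+\epsilon$. Then $b',c'\in(-\rho,0)$.

\begin{Def}
For $k,\beta\in\R$ the spaces $X^r_{k,\beta,\pm}$, $Y^k$ and $Z^k$ on $\R^{1+3}$ are given by the norms
\begin{gather*}
\|v\|_{X^r_{k,\beta,\pm}}=\|\jap\xi^k\jap{\tau\mp|\xi|}^\beta\,\widehat v\|_{L^{r'}_{\tau\xi}}\,,\\
\|v\|_{Y^k}=\|\jap\xi^k\,\widehat v\|_{L^{r'}_{\tau\xi}}\,,\qquad\|v\|_{Z^k}=\|\jap\xi^k\,\widehat v\|_{L^{r'}_\xi L^1_\tau}\,.
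\end{gather*}
$X^r_{k,\beta,\pm}[0,T]$ is the space of restrictions to $[0,T]\times\R^3$, with the quotient norm. An estimate in which signs are omitted is asserted for every choice of signs.
\end{Def}

\section{Preliminaries}

Clearly $Y^k\subset X^r_{k,\beta}$ for $\beta\le0$. By H\"older's inequality in $\tau$, we have $X^r_{k,\beta}\subset Z^k\subset C^0(\R,\Hh{k})$ for $\beta>\frac1r$. We quote one result, the linear estimate of Gr\"unrock \cite[Section 2.2, in particular Lemma 2]{G}. It applies to our spaces because $\jap{\tau\mp|\xi|}\sim\jap{\tau\mp\jap\xi}$.

\begin{prop}\label{lin}
Let $1<r<\infty$, $k\in\R$, $-\frac1{r'}<\beta'\le0$, $\frac1r<\beta\le1+\beta'$ and $0<T\le1$. The solution of $(\partial_t\mp i\Lambda)v=g$, $v(0)=v_0$ satisfies
\[
\|v\|_{X^r_{k,\beta,\pm}[0,T]}\lesssim\|v_0\|_{\Hh{k}}+T^{1+\beta'-\beta}\|g\|_{X^r_{k,\beta',\pm}[0,T]}\,.
\]
\end{prop}

\section{Reformulation of the problem and null structure}

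In the nonlinear terms we substitute $A=A_++A_-$ and $\partial_tA=i\Lambda(A_+-A_-)$, and likewise for $F$. On a half wave of sign $\pm$ the gradient $(\partial_t,\nabla)$ thus becomes the spatial multiplier $\pm i\jap\xi(1,\omega)$, where $\omega=\pm\xi/\jap\xi$. For two half waves with signs $\pm_j$ and frequencies $\xi_j$ we put $\omega_j=\pm_j\xi_j/\jap{\xi_j}$ and
\begin{equation}\label{theta}
\theta=(1-\omega_1\cdot\omega_2)^{1/2}\,,\quad\text{so that}\quad2\theta^2=|\omega_1-\omega_2|^2+\jap{\xi_1}^{-2}+\jap{\xi_2}^{-2}\,.
\end{equation}
A \emph{null form} $q(v_1,v_2)$ is a bilinear Fourier multiplier in $x$ whose symbol is $O(\theta)$. We apply this notion to the matrix entries of the half waves, and suppress finite sums.

By \eqref{theta}, the products $(\Lambda^{-1}v)w$ and $v\Lambda^{-1}w$ have the form $q(v,w)$, and
\[
Q_0[v,w]=[\partial^\alpha v,\partial_\alpha w]\,,\qquad Q_{\alpha\beta}[v,w]=[\partial_\alpha v,\partial_\beta w]-[\partial_\beta v,\partial_\alpha w]
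\]
have the form $q(\Lambda v,\Lambda w)$. The expression
\[
\mathcal Q[A,\phi]=[A^\alpha,\partial_\alpha\phi]+[\Lambda^{-2}\partial^j\partial^\alpha A_\alpha,\partial_j\phi]
\]
has the form $q(A,\Lambda\phi)$. Indeed, up to the factor $\pm_2i\jap{\xi_2}$, its symbol is $-\theta^2$ on $A_0$ and $\omega_2-\omega_1+\theta^2\omega_1$ on $(A_1,A_2,A_3)$.

\begin{lemma}\label{ident}
Let $u=\partial^\alpha A_\alpha$, $G_{\alpha\beta}=\partial_\alpha A_\beta-\partial_\beta A_\alpha$ and $\chi=-\Lambda^{-2}\partial^jA_j$. Then
\begin{align}
\label{id1}
[A^\alpha,\partial_\alpha\phi]&=\mathcal Q[A,\phi]-[\Lambda^{-2}\partial^ju,\partial_j\phi]\,,\\
\label{id2}
[\partial_\beta A^\alpha,\partial_\alpha\phi]&=Q_{\beta\alpha}[A^\alpha,\phi]+[u,\partial_\beta\phi]\,,\\
\label{id3}
2[\partial_\beta A^\alpha,\partial_\gamma A_\alpha]&=Q_{\beta\gamma}[A^\alpha,A_\alpha]\,,\\
\label{id4}
[A^\alpha,G_{\beta\alpha}]&=-Q_{\beta\alpha}[A^\alpha,\chi]-[u,\partial_\beta\chi]-Q_0[\chi,A_\beta]\\
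\notag
&\quad+[\Lambda^{-2}A^\alpha,\partial_\beta A_\alpha-\partial_\alpha A_\beta]-[\Lambda^{-2}\partial^jG_j{}^\alpha,G_{\beta\alpha}]\,.
\end{align}
\end{lemma}

\begin{proof}
The first three identities restate the definitions. From $\partial^jG_{j\alpha}=\Delta A_\alpha-\partial_\alpha\partial^jA_j$ we get
\[
A_\alpha=\partial_\alpha\chi+\Lambda^{-2}A_\alpha-\Lambda^{-2}\partial^jG_{j\alpha}\,.
\]
Insert this into the first slot of $[A^\alpha,G_{\beta\alpha}]$ and use \eqref{id2} with $\phi=\chi$.
\end{proof}

The quadratic part of \eqref{eqA} equals $-[A^\alpha,\partial_\alpha A_\beta]+[A^\alpha,G_{\beta\alpha}]$. If we set $u=0$ and $G_{\alpha\beta}=F_{\alpha\beta}-[A_\alpha,A_\beta]$, the lemma turns \eqref{eqA}, \eqref{eqF} into
\begin{equation}\label{sys}
\begin{aligned}
\Box A_\beta&=-\mathcal Q[A,A_\beta]-Q_{\beta\alpha}[A^\alpha,\chi]-Q_0[\chi,A_\beta]-[A^\alpha,[A_\alpha,A_\beta]]\\
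&\quad+[\Lambda^{-2}A^\alpha,\partial_\beta A_\alpha-\partial_\alpha A_\beta]-[\Lambda^{-2}\partial^jG_j{}^\alpha,G_{\beta\alpha}]\,,\\
\Box F_{\beta\gamma}&=-2\mathcal Q[A,F_{\beta\gamma}]+2Q_{\gamma\alpha}[A^\alpha,A_\beta]-2Q_{\beta\alpha}[A^\alpha,A_\gamma]\\
&\quad+2Q_0[A_\beta,A_\gamma]+Q_{\beta\gamma}[A^\alpha,A_\alpha]+C_{\beta\gamma}\,.
\end{aligned}
\end{equation}

Only the shape of this system matters. Let $\sA$ stand for any scalar component of $A_+$ or $A_-$, let $\sF$ stand for one of $F_+$ or $F_-$, and let $\sP$ stand for $\Lambda^{-1}(\sA\cdot\Lambda\sA)$. In each case we allow a bounded spatial Fourier multiplier to be applied. Let $\sG$ stand for $\sF$ or $\sP$. By the Leibniz rule and $1=\Lambda^{-2}-\Lambda^{-2}\partial^j\partial_j$, both $AA$ and $\Lambda^{-1}\partial_\beta(AA)$ are sums of terms $\sP$.

\begin{Def}\label{adm}
A system $\Box A=\mathcal M$, $\Box F=\mathcal N$ with finitely many components is \emph{admissible} if these are finite sums of terms of the following types:
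\begin{align*}
\mathcal M:&\quad q(\sA,\Lambda\sA)\,,\quad\Lambda^{-1}\sG\cdot\sG\,,\quad\sA\cdot\sP\,;\\
\mathcal N:&\quad q(\sA,\Lambda\sF)\,,\quad q(\Lambda\sA,\Lambda\sA)\,,\quad\sG\cdot\sP\,.
\end{align*}
\end{Def}

Since $\chi$ has the type $\Lambda^{-1}\sA$, the system \eqref{sys} is admissible. So is the system of \cite[Section 4]{P}. It consists of forms $Q_0$ and $Q_{\alpha\beta}$, of products with a factor $\Lambda^{-2}$, of the cubic and quartic terms in \eqref{eqA}, \eqref{eqF}, and of two further terms called $\Gamma^1$ and $\Gamma^3$ there. The term $\Gamma^1$ is $q(\sA,\Lambda\sA)$ with symbol $-\theta^2$, and $\Gamma^3$ has the type $\Lambda^{-1}\sG\cdot\sG$.

In terms of half waves an admissible system reads
\begin{equation}\label{first}
\begin{aligned}
(\partial_t\mp i\Lambda)A_\pm&=\pm(2i\Lambda)^{-1}(A-\mathcal M)\,,\\
(\partial_t\mp i\Lambda)F_\pm&=\pm(2i\Lambda)^{-1}(F-\mathcal N)\,.
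\end{aligned}
\end{equation}
Given $\sA\in X^r_{s,b}$ and $\sF\in X^r_{l,c}$, we have to bound $\mathcal M$ in $X^r_{s-1,b'}$ and $\mathcal N$ in $X^r_{l-1,c'}$. We write $U\cdot V\subset W$ for the estimate $\|vw\|_W\lesssim\|v\|_U\|w\|_V$, and similarly for $q$. It suffices to prove
\begin{align}
\label{E1} q(X^r_{s,b},X^r_{s-1,b})&\subset X^r_{s-1,b'}\,,\\
\label{E2} q(X^r_{s,b},X^r_{l-1,c})&\subset X^r_{l-1,c'}\,,\\
\label{E3} q(X^r_{s-1,b},X^r_{s-1,b})&\subset X^r_{l-1,c'}\,,\\
\label{E4} X^r_{l+1,c}\cdot X^r_{l,c}&\subset Y^{s-1}\,,\\
\label{E5} X^r_{s,b}\cdot X^r_{s-1,b}&\subset Y^{\sigma-1}\cap Z^{l-1}\,,
\end{align}
together with
\begin{equation}\label{E6}
Z^s\cdot Y^\sigma\subset Y^{s-1}\,,\qquad Z^l\cdot Y^{\sigma+1}\subset Y^{s-1}\,,\qquad Z^l\cdot Y^\sigma\subset Y^{l-1}\,.
\end{equation}
Indeed, \eqref{E1}--\eqref{E4} cover the quadratic terms. By \eqref{E5} we have $\sP\in Y^\sigma\cap Z^l$. Hence $\sG\in Z^l$, and $\sA,\Lambda^{-1}\sG\in Z^s$ because $s\le l+1$. The first inclusion in \eqref{E6} now covers $\sA\cdot\sP$ and $\Lambda^{-1}\sG\cdot\sP$. The second covers $\Lambda^{-1}\sP\cdot\sF$, and the third covers $\sG\cdot\sP$.

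\section{Bilinear estimates}

For $j=0,1,2$ fix signs $\pm_j$ and dyadic numbers $N_j,L_j\ge1$, and let
\begin{gather*}
E_j=\{(\tau,\xi):N_j\le\jap\xi<2N_j\,,\ L_j\le\jap{\tau\mp_j|\xi|}<2L_j\}\,,\\
M=\min(N_1,N_2)\,,\qquad n=\min(N_0,N_1,N_2)\,,\qquad L=\max(L_0,L_1,L_2)\,.
\end{gather*}
For functions $f_j\ge0$ supported in $E_j$ we study
\[
J(f_0,f_1,f_2)=\int f_0\,(f_1*f_2)\,d\tau\,d\xi\,.
\]
This vanishes unless the two largest $N_j$ are comparable, which we assume from now on. We speak of \emph{low output} if $N_0\le M/16$; then $n=N_0$ and $N_1\sim N_2$. Otherwise we speak of \emph{high output}; then $n\sim M$ and $N_0\sim\max(N_1,N_2)$. Put
\[
\Theta=\begin{cases}n/M&\text{for low output with }\pm_1\ne\pm_2\,,\\1&\text{in all other cases.}\end{cases}
\]

\begin{lemma}\label{angle}
If $(\tau_j,\xi_j)\in E_j$ and $(\tau_0,\xi_0)=(\tau_1+\tau_2,\xi_1+\xi_2)$, then
\[
\theta\lesssim\Theta^{1-\rho}(L/M)^\kappa\qquad\text{for }0\le\kappa\le\rho\,.
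\]
\end{lemma}

\begin{proof}
Let $h=\pm_1\jap{\xi_1}\pm_2\jap{\xi_2}$. Expanding the squares and using $\tau_0=\tau_1+\tau_2$, we find
\[
2\jap{\xi_1}\jap{\xi_2}\theta^2=\big|h^2-|\xi_0|^2-2\big|\,,\qquad\big||h|-|\xi_0|\big|\lesssim L\,.
\]
Since $|h|+|\xi_0|\lesssim\max(N_1,N_2)$, this gives $\theta^2\lesssim\min(1,L/M)$. For low output with opposite signs we have $|h|\le|\xi_0|$, and so $M^2\theta^2\lesssim n\min(n,L)$. In all cases therefore
\[
\theta^2\lesssim\Theta\min(\Theta,L/M)\le\Theta^{2-2\kappa}(L/M)^{2\kappa}\le\Theta^{2-2\rho}(L/M)^{2\kappa}\,.\qedhere
\]
\end{proof}

The next lemma contains the cases $r=1$ and $r=2$ of the dyadic estimate.

\begin{lemma}\label{ends}
The following bounds hold, even if the condition on $\tau$ is dropped from the definition of $E_0$:
\begin{align}
\label{r1}
|E_1\cap(X-E_2)|&\lesssim M^2\Theta^{-1}L_1L_2\qquad(X\in E_0)\,,\\
\label{r2}
J(f_0,f_1,f_2)&\lesssim(n^2\Theta^{-1}L_1L_2)^{1/2}\|f_0\|_{L^2}\|f_1\|_{L^2}\|f_2\|_{L^2}\,.
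\end{align}
\end{lemma}

\begin{proof}
Let $X=(\tau,\xi)$, and let $B\subset\R^3$ be a ball of radius $R\lesssim M$. Denote by $V$ the measure of the set of $(\lambda,\eta)\in E_1\cap(X-E_2)$ with $\eta\in B$. We claim that
\begin{align}
\label{V1}V&\lesssim N_1N_2R\,\jap\xi^{-1}L_1L_2&&\text{for all $X$ and all signs,}\\
\label{V2}V&\lesssim R^2L_1L_2&&\text{for $X\in E_0$, low output and $\pm_1=\pm_2$.}
\end{align}
For fixed $\eta$ the set of $\lambda$ has measure $\lesssim\min(L_1,L_2)$, and it is empty unless
\begin{equation}\label{shell}
\pm_1|\eta|\pm_2|\xi-\eta|=\tau+O(\max(L_1,L_2))\,.
\end{equation}
If $|\xi|\le1$, then \eqref{V1} follows from $|B|\lesssim N_1N_2R$. Otherwise we use the coordinates $p_1=|\eta|$, $p_2=|\xi-\eta|$ and the angle $\varphi$ around the axis $\R\xi$, in which
\[
d\eta=|\xi|^{-1}p_1p_2\,dp_1\,dp_2\,d\varphi\,.
\]
Here $p_j\lesssim N_j$, and $p_1$ lies in an interval of length $2R$. For given $p_1$, \eqref{shell} confines $p_2$ to an interval of length $\lesssim\max(L_1,L_2)$. This proves \eqref{V1}.

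In the situation of \eqref{V2} we have $|\eta|\sim M$ and $|\eta|>|\xi|$. In the region $|\eta|>|\xi|$ the radial derivative of $|\eta|+|\xi-\eta|$ is at least $1$. So on each ray from the origin, \eqref{shell} confines $|\eta|$ to an interval of length $\lesssim\max(L_1,L_2)$. The relevant rays fill a solid angle $\lesssim(R/M)^2$, and \eqref{V2} follows in polar coordinates.

Now take $R\sim M$ and center $B$ at $0$ if $N_1=M$, and at $\xi$ otherwise. Then $V=|E_1\cap(X-E_2)|$. We obtain \eqref{r1} from \eqref{V2} for low output with equal signs, and from \eqref{V1} in the other cases.

For \eqref{r2} we use the Cauchy-Schwarz inequality in the form
\begin{equation}\label{CS}
\|f_1*f_2\|_{L^2(E)}^2\le\sup_{X\in E}|\operatorname{supp}f_1\cap(X-\operatorname{supp}f_2)|\;\|f_1\|_{L^2}^2\|f_2\|_{L^2}^2\,.
\end{equation}
For high output, \eqref{r2} follows from this and \eqref{r1}. For low output, tile $\R^3$ by cubes of side $n$. If $\xi_1$ lies in a cube $I$, then $\xi_2$ lies in one of $O(1)$ cubes $I'$, each with $I+I'\subset\{|\xi|\le6n\}$, and vice versa. By Cauchy-Schwarz in the sum over the cubes, we may assume that $f_1$ and $f_2$ are supported over one such pair $I,I'$. If the signs are equal, apply \eqref{CS} and \eqref{V2} with $R\sim n$.

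If they are opposite, put $\check f_2(X)=f_2(-X)$. The Fourier transforms of $f_2$ and $\check f_2$ are complex conjugates, so $\|f_1*f_2\|_{L^2}=\|f_1*\check f_2\|_{L^2}$. The function $\check f_2$ is supported in $-E_2$, which is $E_2$ with the other sign. Moreover $f_1*\check f_2$ is supported where $|\xi|\sim M$, because $|\xi_1-\xi_2|\ge2|\xi_1|-6n$. Hence \eqref{V1} with $R\sim n$ bounds the supremum in \eqref{CS} for $f_1*\check f_2$ by a multiple of $nML_1L_2=n^2\Theta^{-1}L_1L_2$.
\end{proof}

\begin{lemma}\label{dyadic}
Let
\[
K=M^{2-4\rho}n^{2\rho}(L_1L_2)^{1-\rho}\,,\qquad W=\min\Big\{1\,,\ \frac{N_1L_0}{ML_2}\,,\ \frac{N_2L_0}{ML_1}\Big\}\,.
\]
Then
\[
J(f_0,f_1,f_2)\lesssim K\,\Theta^{\rho-1}W^\rho\,\|f_0\|_{L^r}\|f_1\|_{L^{r'}}\|f_2\|_{L^{r'}}\,.
\]
With $1$ in place of $W$, this holds without the condition on $\tau$ in $E_0$.
\end{lemma}

\begin{proof}
We may insert the factor $W^{1/2}$ on the right of \eqref{r2}. To see this, apply \eqref{r2} to $J(f_2,f_0,\check f_1)=J(f_0,f_1,f_2)$. Since $n^2\Theta^{-1}\le nM$ in every configuration, the square of the resulting constant is at most
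\[
n\min(N_0,N_1)L_0L_1\lesssim n^2(N_1/M)L_0L_1\,.
\]
The same holds with the indices $1$ and $2$ exchanged. Now H\"older's inequality gives
\begin{equation}\label{holder}
J(f_0,f_1,f_2)\le J(f_0^r,1_{E_1},1_{E_2})^{1-2\rho}\,J(f_0^{r/2},f_1^{r'/2},f_2^{r'/2})^{2\rho}\,.
\end{equation}
We estimate the first factor by \eqref{r1} and the second by the improved form of \eqref{r2}. The resulting constant is
\[
(M^2\Theta^{-1}L_1L_2)^{1-2\rho}(n^2\Theta^{-1}L_1L_2W)^\rho=K\,\Theta^{\rho-1}W^\rho\,.\qedhere
\]
\end{proof}

Let $J_\theta$ denote $J$ with the weight $\theta$ inserted in the convolution. The powers of $\Theta$ in Lemmas \ref{angle} and \ref{dyadic} cancel, and we obtain the main inequality
\begin{equation}\label{main}
J_\theta(f_0,f_1,f_2)\lesssim K\,(L/M)^\kappa\,W^\rho\,\|f_0\|_{L^r}\|f_1\|_{L^{r'}}\|f_2\|_{L^{r'}}\qquad(0\le\kappa\le\rho)\,.
\end{equation}

It remains to sum the dyadic pieces. We say that $(s_0,s_1,s_2)$ satisfies the condition $S(\mu,\nu)$ if
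\[
s_0\le\min(s_1,s_2)\,,\qquad s_1+s_2>\mu\,,\qquad s_1+s_2-s_0>\nu\,.
\]

\begin{lemma}\label{sum}
Assume $S(\mu,\nu)$. For nonnegative sequences $x,y,z$ we have
\[
\sum\frac{N_0^{s_0}M^\mu n^{\nu-\mu}}{N_1^{s_1}N_2^{s_2}}\,x_{N_0}y_{N_1}z_{N_2}\lesssim\|x\|_{\ell^r}\|y\|_{\ell^{r'}}\|z\|_{\ell^{r'}}\,,
\]
where the sum runs over the triples whose two largest entries are comparable.
\end{lemma}

\begin{proof}
By symmetry let $M=N_1$. For high output, $N_0\sim N_2\ge M\sim n$ and $s_0\le s_2$, so the coefficient is $\lesssim M^{\nu+s_0-s_1-s_2}$. For low output it is comparable to $M^{\mu-s_1-s_2}n^{s_0+\nu-\mu}$, which is largest at $n=1$ or $n=M$. In both cases it is $\lesssim M^{-\eta}$ for some $\eta>0$. For fixed $M$ there are $O(\log2M)$ terms with low output, and the terms with $N_0\sim N_2$ are summed by H\"older's inequality. The sum over $M$ then converges.
\end{proof}

\begin{prop}\label{bil}
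The following estimates hold, in (ii) and (iii) for sufficiently small $\epsilon$.
\begin{itemize}
\item[(i)] $S(3-5\rho,\,2-2\rho)$ implies $X^r_{s_1,c}\cdot X^r_{s_2,c}\subset Y^{s_0}$.
\item[(ii)] $S(2-\frac92\rho,\,2-\frac52\rho)$ implies $q(X^r_{s_1,b},X^r_{s_2,b})\subset X^r_{s_0,b'}$.
\item[(iii)] $S(2-5\rho,\,2-\frac52\rho)$ and $s_0\le s_1-\rho$ imply $q(X^r_{s_1,b},X^r_{s_2,c})\subset X^r_{s_0,c'}$.
\item[(iv)] $S(3-6\rho,\,3-3\rho)$ implies $\Hh{s_1}\cdot\Hh{s_2}\subset\Hh{s_0}$, $Z^{s_1}\cdot Z^{s_2}\subset Z^{s_0}$ and $Z^{s_1}\cdot Y^{s_2}\subset Y^{s_0}$.
\end{itemize}
\end{prop}

\begin{proof}
We replace all symbols and Fourier transforms by their absolute values, test against $f_0\in L^r$, and decompose dyadically. By Lemma \ref{sum} it suffices to show that summation over the $L_j$, with the modulation weights of the norms, leaves the constant $M^\mu n^{\nu-\mu}$. An extra factor $M^{3\epsilon}$ is harmless, because the inequalities involving $\mu$ and $\nu$ are strict.

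(i) We do not decompose in $L_0$. As $\Theta\ge n/M$, Lemma \ref{dyadic} gives the constant $M^{3-5\rho}n^{3\rho-1}(L_1L_2)^{1-\rho}$. It is summable against $(L_1L_2)^{-c}$.

(ii) Take $\kappa=\frac\rho2-3\epsilon$ in \eqref{main}, and use $W\le1$ and $L\le L_0L_1L_2$. The constant is at most
\[
(M/L)^{3\epsilon}\,M^{2-\frac92\rho}n^{2\rho}\,L_0^{\frac\rho2}(L_1L_2)^{1-\frac\rho2}\,.
\]
After multiplication by $L_0^{b'}(L_1L_2)^{-b}$, the modulations contribute
\begin{equation}\label{Lsum}
L^{-3\epsilon}L_0^{2\epsilon}(L_1L_2)^{-\epsilon}\le(L_0L_1L_2)^{-\epsilon}\,,
\end{equation}
which is summable.

(iii) We claim that for a suitable $\kappa$ the constant in \eqref{main} is
\begin{equation}\label{claim}
\lesssim(M/L)^{3\epsilon}\,(N_1/M)^\rho\,M^{2-5\rho}n^{\frac52\rho}\,L_0^\rho L_1^{1-\frac\rho2}L_2^{1-\rho}\,.
\end{equation}
If $L=L_1$ and the output is high, take $\kappa=\frac\rho2-3\epsilon$ and use $W\le1$ and $n\sim M$. In all other cases $W\lesssim N_1L_0/(ML)$. This is clear if $L=L_0$ or $L=L_2$, and if $L=L_1$ it holds because then $N_2\sim N_1$. So $\kappa=\rho-3\epsilon$ gives \eqref{claim}. Multiplication by $L_0^{c'}L_1^{-b}L_2^{-c}$ leads to \eqref{Lsum} again. To absorb $(N_1/M)^\rho$, we apply Lemma \ref{sum} with $s_1$, $\mu$ and $\nu$ each lowered by $\rho$.

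(iv) Consider $J$ on $\R^3$, with $E_j$ replaced by $\{N_j\le\jap\xi<2N_j\}$. Then \eqref{r1} holds trivially with the constant $M^3$. By Young's inequality, with the function of lowest frequency placed in $L^1$, \eqref{r2} holds with the constant $n^{3/2}$. So \eqref{holder} gives $M^{3-6\rho}n^{3\rho}$, which proves the first inclusion. The other two follow from it and from
\[
\|\widehat{vw}(\cdot,\xi)\|_{L^p_\tau}\lesssim\int\|\widehat v(\cdot,\eta)\|_{L^1_\tau}\|\widehat w(\cdot,\xi-\eta)\|_{L^p_\tau}\,d\eta\,,\qquad p=1,\,r'\,.\qedhere
\]
\end{proof}

\section{Proof of (\ref{E1})--(\ref{E6}), Theorem \ref{thm} and Corollary \ref{cor}}

\begin{proof}[Proof of \eqref{E1}--\eqref{E6}]
We apply Proposition \ref{bil}, using $X^r_{k,b}\subset X^r_{k,c}\subset Z^k$. From \eqref{par} and $\rho\le\frac12$ we have $s-1\le l\le\sigma\le s$ and $l\le s-\rho$. This gives all the required upper bounds for $s_0$. The table lists the other two quantities at $\delta=0$.
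\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c|c}
&\text{part}&(s_0,s_1,s_2)&s_1+s_2&s_1+s_2-s_0&(\mu,\nu)\\\hline
\eqref{E1}&\text{(ii)}&(s-1,s,s-1)&3-\frac{32}7\rho&2-\frac{16}7\rho&(2-\frac92\rho,2-\frac52\rho)\\\hline
\eqref{E2}&\text{(iii)}&(l-1,s,l-1)&2-\frac{31}7\rho&2-\frac{16}7\rho&(2-5\rho,2-\frac52\rho)\\
\eqref{E3}&&(l-1,s-1,s-1)&2-\frac{32}7\rho&2-\frac{17}7\rho&\\\hline
\eqref{E4}&\text{(i)}&(s-1,l+1,l)&3-\frac{30}7\rho&2-2\rho&(3-5\rho,2-2\rho)\\
\eqref{E5}&&(\sigma-1,s,s-1)&3-\frac{32}7\rho&2-\frac{11}7\rho&\\\hline
\eqref{E5}&\text{(iv)}&(l-1,s,s-1)&3-\frac{32}7\rho&3-\frac{17}7\rho&(3-6\rho,3-3\rho)\\
\eqref{E6}&&(s-1,s,\sigma)&4-\frac{37}7\rho&3-3\rho&\\
\eqref{E6}&&(s-1,l,\sigma+1)&4-\frac{36}7\rho&3-\frac{20}7\rho&\\
\eqref{E6}&&(l-1,l,\sigma)&3-\frac{36}7\rho&3-3\rho&
\end{array}
\]
In each row they are at least $\mu$ and $\nu$, respectively. For $\delta>0$ they increase by $2\delta$ and $\delta$, so $S(\mu,\nu)$ holds.
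\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
Consider any admissible system. Let $U=(A_\pm,F_\pm)$, and let $\|U\|$ be the sum of the norms in $X^r_{s,b,\pm}[0,T]$ and $X^r_{l,c,\pm}[0,T]$. The nonlinear terms contain only spatial multipliers, so their bounds pass to these restriction norms. They are multilinear of degree at most four. Let $\Psi U$ solve \eqref{first} with the given data and with the right-hand side evaluated at $U$. If $R_0$ bounds the norm of the data and $\|U\|,\|U'\|\le R$, then Proposition \ref{lin} and \eqref{E1}--\eqref{E6} give
\[
\|\Psi U\|\le CR_0+CT^\epsilon(1+R^3)R\,,\qquad\|\Psi U-\Psi U'\|\le CT^\epsilon(1+R^3)\|U-U'\|\,.
\]
For $R=2CR_0$ and $CT^\epsilon(1+R^3)\le\frac12$, the map $\Psi$ is a contraction of the ball of radius $R$. This gives existence and Lipschitz dependence on the data. For the Yang-Mills nonlinearities the iterates $A$, $F$ are $\mathfrak g$-valued, and hence so is the solution. The second inequality, applied on successive short intervals, gives uniqueness without a bound on the norm. Continuity in time follows from Section 3 and $\partial_tA=i\Lambda(A_+-A_-)$, $\partial_tF=i\Lambda(F_+-F_-)$.

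Finally, suppose that the data have $k>0$ more derivatives. All estimates were proved for the absolute values of the symbols, and $\jap{\sum\xi_j}^k\lesssim\sum\jap{\xi_j}^k$. Therefore
\[
\|\Lambda^k\Psi U\|\le CR_k+C_kT^\epsilon(1+R^3)\|\Lambda^kU\|\,,
\]
where $R_k$ is the higher norm of the data. So the iterates stay bounded in the higher norm on an interval whose length depends only on $k$ and $R$. Finitely many such steps cover $[0,T]$.
\end{proof}

This completes the proof of the theorem. The rest of the paper relates the null form system to the original equations. As in \cite[Remark 2]{ST} we approximate by smooth solutions. The approximations in \cite[Proposition 1.2]{KM} and \cite[Proposition 3.1]{Ga} satisfy the Gauss law exactly. Ours satisfy it up to a smoother error, which avoids inverting the Laplacian at low frequencies.

\begin{proof}[Proof of Corollary \ref{cor}]
Call a function regular if it lies in $\Hh{0}$ with all its derivatives, continuously in time. Since $\Hh{k}$ is an algebra for $k\ge4$, Picard iteration solves \eqref{eqA} for regular data, and the solution stays regular as long as $(A,\partial_tA)$ is bounded in $\Hh{5}\times\Hh{4}$. For such a solution put $u=\partial^\alpha A_\alpha$ and $F=F[A]$. Then \eqref{eqA} says
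\begin{equation}\label{red}
D^\alpha F_{\alpha\beta}+D_\beta u=0\,.
\end{equation}
Applying $D^\beta$ gives $D^\beta D_\beta u=0$, that is,
\begin{equation}\label{equ}
\Box u=-2[A^\alpha,\partial_\alpha u]-[A^\alpha,[A_\alpha,u]]\,.
\end{equation}
Applying $D^\alpha$ to the Bianchi identity and using \eqref{red} gives
\[
D^\alpha D_\alpha F_{\beta\gamma}=[u,F_{\beta\gamma}]+2[F^\alpha{}_\beta,F_{\alpha\gamma}]\,.
\]
When both sides are expanded, $[u,F_{\beta\gamma}]$ cancels and \eqref{eqF} remains. Now rewrite \eqref{eqA}, \eqref{equ} and \eqref{eqF} by Lemma \ref{ident} as before, but keep $u$ as an unknown. If $u$ is counted as a further component of $A$, this \emph{extended system} is admissible, so Theorem \ref{thm} holds for it. If $(A,F)$ solves \eqref{sys}, then $(A,0,F)$ solves the extended system.

Next we approximate the data. By the sixth row of the table and the Leibniz rule,
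\begin{equation}\label{prod}
\Hh{s}\cdot\Hh{s-1}\subset\Hh{l-1}\,,\qquad\Hh{s}\cdot\Hh{s}\subset\Hh{l}\,.
\end{equation}
Let $e_i=f_{0i}$, let $\Pi_k$ be the cutoff to $|\xi|\le k$, and let $a^{(k)}=\Pi_ka$. By \eqref{constr} and \eqref{prod}, $h_k=\partial^i\Pi_ke_i+[\Pi_ka^i,\Pi_ke_i]$ tends to $0$ in $\Hh{l-1}$. For $m\ge1$ the operator $(m^2-\Delta)^{-1}:\Hh{l-1}\to\Hh{s}$ has norm at most $m^{-\rho/7}$. For a large $m$ independent of $k$ we can therefore solve
\[
(m^2-\Delta)\psi_k-[\Pi_ka^i,\partial_i\psi_k]=h_k
\]
in $\Hh{s}$ by a Neumann series. The equation shows that $\psi_k\to0$ in $\Hh{l+1}$. It also shows that $\psi_k$ is regular, since multiplication by $\Pi_ka$ preserves every space $\Hh{j}$. Put $e^{(k)}=\Pi_ke+\nabla\psi_k$. Then $e^{(k)}\to e$ in $\Hh{l}$, and $\partial^ie^{(k)}_i+[\Pi_ka^i,e^{(k)}_i]=m^2\psi_k$.

Let $A^{(k)}$ be the regular solution of \eqref{eqA} with the data $a^{(k)}$ and
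\[
\dot a^{(k)}_0=\partial^ia^{(k)}_i\,,\qquad\dot a^{(k)}_i=e^{(k)}_i+\partial_ia^{(k)}_0-[a^{(k)}_0,a^{(k)}_i]\,.
\]
Then $u^{(k)}(0)=0$. By \eqref{red}, $\partial_tu^{(k)}(0)=m^2\psi_k$, and the data of $F[A^{(k)}]$ are given by \eqref{f}. By \eqref{prod} all these data converge, in the norms of Theorem \ref{thm}, to those of $(A,0,F)$. Here we use that $\partial_ia_j-\partial_ja_i=f_{ij}-[a_i,a_j]\in\Hh{l}$, and that the gradient of $a^{(k)}_0$ drops out of $\partial_i\dot a^{(k)}_j-\partial_j\dot a^{(k)}_i$.

By uniqueness and persistence of regularity for the extended system, the solutions $A^{(k)}$ with $k$ large are regular on a common interval, which depends only on the norms of the data. By continuous dependence, $(A^{(k)},u^{(k)},F[A^{(k)}])\to(A,0,F)$. Using \eqref{prod} we pass to the limit in $u^{(k)}=\partial^\alpha A^{(k)}_\alpha$, \eqref{curv}, \eqref{eqA} and \eqref{red}. This gives the Lorenz condition, \eqref{curv}, \eqref{eqA} and \eqref{YM}. Mollification in $x$ preserves the Lorenz condition, so \eqref{eqF} follows from \eqref{sys}, \eqref{id1}--\eqref{id3}, \eqref{E2} and \eqref{E3}.
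\end{proof}

\begin{remark}\label{rem}
Let $\mathfrak g$ be non-abelian and $\delta<\frac27\rho$, that is, $s<\frac2r$. Then Theorem \ref{thm} would be false for unconstrained data if \eqref{eqA}, \eqref{eqF} were not put in null form: the solution map into the spaces of the theorem would be discontinuous at zero. The reason is concentration along a light ray, as in Lindblad's examples \cite{L}.

Take $g_1,g_2,g_3\in\mathfrak g$ with the commutation relations of $so(3)$. Let $A_0=vg_3$ and $A_j=0$, where $v$ is a real free wave with bounded frequencies. Let $F_{12}=-F_{21}=g_1\operatorname{Re}\phi+g_2\operatorname{Im}\phi$, and let the other components vanish. Then \eqref{eqA} holds, and \eqref{eqF} is the linear equation $\Box\phi=2iv\partial_t\phi-v^2\phi$. Suppose that the solution map is continuous at zero. By linearity in $\phi$ and H\"older's inequality in $\tau$,
\[
\|e^{-it\Lambda}\phi_+(t)-\phi_+(0)\|_{\Hh{l}}\lesssim t^{\epsilon/2}\|\phi_+\|_{X^r_{l,c,+}[0,T]}\lesssim t^{\epsilon/2}\|(\phi,\partial_t\phi)(0)\|_{\Hh{l}\times\Hh{l-1}}\,,
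\]
uniformly for $v$ with data in a small ball of $\Hh{s}\times\Hh{s-1}$. With $\mathbf n=(1,0,0)$ and a Schwartz function $w_0$, define $w$ by
\[
w(t,x-t\mathbf n)=e^{-i\Phi(t,x)}w_0(x)\,,\qquad\Phi(t,x)=\int_0^tv(t',x-t'\mathbf n)\,dt'\,.
\]
For fixed $v$, the function $e^{i\lambda(t+x_1)}w$ solves the equation for $\phi$ up to an error $O(\lambda^{l-1})$ in $\Hh{l-1}$. By Gronwall's inequality it differs from the solution with the same data by $O(\lambda^{l-1})$ in $\Hh{l}\times\Hh{l-1}$. Letting $\lambda\to\infty$ gives $\|(e^{-i\Phi(t)}-1)w_0\|_{\Hh{0}}\le Ct^{\epsilon/2}\|w_0\|_{\Hh{0}}$. Concentrating $w_0$ at the origin gives $|e^{-i\Phi(t,0)}-1|\le Ct^{\epsilon/2}$.

Fix $t\le\min(1,T)$ with $Ct^{\epsilon/2}<2$. Since $\Phi$ is linear in $v$, it follows that $|\Phi(t,0)|<\pi$ on the whole ball. But the waves
\[
v=\mu^{-s-2\rho}\int_{\mu\le\xi_1\le2\mu,\ |\xi_2|,|\xi_3|\le\sqrt\mu}\cos(t|\xi|+x\cdot\xi)\,d\xi
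\]
have data of norm $\sim1$, and $\Phi(t,0)\gtrsim t\mu^{\frac2r-s}\to\infty$ as $\mu\to\infty$. This is a contradiction.
\end{remark}

\end{document}
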